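# Sharp limits on the up-down atmospheric neutrino asymmetry for any number of neutrino species

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how small the up-down ratio of atmospheric muon events can be made by oscillations among $N$ eigenstates. All masses and mixings are free, and the oscillations need not be averaged. (I) For arbitrary momentum cuts and any spatially uniform Hamiltonian, the least ratio falls exponentially with $N$, at a rate that we find exactly. For the usual zenith cut it is $0.255$ for $N=2$, $0.086$ for $N=3$, and $3^{-N}$ up to a power of $N$ in general. For vacuum oscillations with an event spectrum $E^{-s}$ above a single cut, it is (II) exactly $1/N$ if $s\le1.691\ldots$, and (III) asymptotic to an explicit multiple of $N^{1-s}$ if $2<s\le4$.

---

The deficit of upward-going muon events in SuperKamiokande [1] established that atmospheric neutrinos oscillate. The same neutrinos are now used to search for sterile states, Lorentz violation and new interactions. Such models have many parameters, so it is useful to know what an entire class of them can predict.

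We address this question for the up-down asymmetry, whose value in separating oscillation scenarios was shown in Refs. [2,3]. Foot, Volkas and Yasuda [3] computed it numerically for four one-parameter scenarios and three momentum cuts. They found wide plateaus on which the upward oscillations are averaged. Any given model can now be treated numerically [4], but the general bounds known to us are limited. Those of Ref. [5] assume four neutrinos with a hierarchy of splittings. The unitarity bounds of Ref. [6], such as $P_{\mu\mu}\ge1/3$, assume three flavours and complete averaging.

Away from the plateau one must bound an exponential sum on a finite interval. Inequalities of Turán type [7] do this for arbitrary complex coefficients. For the usual zenith cut they cannot improve on the rate $(6.85\ldots)^{-N}$, because merging frequencies reproduce Chebyshev polynomials. Chen and Wong [8] recently found the sharp limit on survival probabilities in terms of mean energy. They also counted the levels needed for very long time windows, but their rank bound is empty on our window once $N\ge6$. Our aim is to find the true dependence on $N$, and to show how it changes with the momentum cut.

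Let $N_\alpha^{-\eta}$ and $N_\alpha^{+\eta}$ count the charged leptons of flavour $\alpha$ with $\cos\Theta<-\eta$ (upward) and $\cos\Theta>\eta$ (downward). As in Ref. [3], $Y_\alpha$ is the ratio $N_\alpha^{-\eta}/N_\alpha^{+\eta}$ divided by its value without oscillations. The usual cut is $\eta=0.2$. Write $\langle\cdot\rangle_\mp$ for averages over the unoscillated muon samples, and $\lambda\le1$ for the $\nu_e/\nu_\mu$ flux ratio. Then

$$
Y_\mu=\frac{\langle P_{\mu\mu}+\lambda P_{e\mu}\rangle_-}{\langle P_{\mu\mu}+\lambda P_{e\mu}\rangle_+}\ \ge\ \langle P_{\mu\mu}\rangle_-\equiv\bar P, \tag{1}
$$

since unitarity bounds the denominator by one.

We take a Hermitian Hamiltonian that may depend on energy in any way, but not on position or direction. This covers masses, isotropic Lorentz violation and arbitrary interactions with uniform matter. If $\nu_\mu$ overlaps at most $N$ eigenstates, with eigenvalues $\omega_j$, then

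$$
P_{\mu\mu}=|f(L)|^2,\qquad f(t)=\sum_{j=1}^Np_je^{i\omega_jt},\qquad p_j=|U_{\mu j}|^2,\quad \sum_jp_j=1. \tag{2}
$$

We first consider a thin atmosphere, an isotropic flux and leptons that follow the neutrino direction. Departures from these assumptions are discussed at the end. In units of the Earth's diameter, $L$ is then uniform on $[\eta,1]$ for upward events and zero for downward events.

Let $F_N$, for $N\ge2$, be the infimum of $\bar P$ over all $p_j$ and $\omega_j$. Equation (1) is an equality when $\nu_\mu$ mixes only with $\nu_\tau$ and sterile states, so $F_N$ is also the infimum of $Y_\mu$. Our results concern three cases.

**(I)** *Any Hamiltonian as above and any momentum cut, with $0<\eta<1$.* There is an absolute constant $c>0$ such that

$$
c\,N^{-7}q^{2N+2}\le F_N\le4\,q^{2N-2},\qquad q=\tan\frac{\pi(1-\eta)}{4(1+\eta)}. \tag{3}
$$

For $\eta=0.2$ we have $q^2=1/3$, $F_2\simeq0.255$ and $F_3\simeq0.0859$. Ordinary vacuum oscillations approach $F_N$ in a narrow energy bin.

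**(II)** *Mass-induced vacuum oscillations, with an event spectrum proportional to $E^{-s}$ for $E>E_0$ and $1<s\le s_*$.* Here $s_*=1.691\ldots$ solves $\int_0^{3\pi/2}x^{s-2}\cos x\,dx=0$. For every $\eta$ and all masses, $\bar P$ is at least its plateau value:

$$
\bar P\ge\sum_jp_j^2,\qquad F_N=\frac1N. \tag{4}
$$

No larger index has this property for every $\eta$.

**(III)** *As in (II), but with $2<s\le4$ and $0<\eta<1$.* As $N\to\infty$,

$$
F_N=(1+o(1))\;\Gamma\!\left(\frac{s+1}2\right)^{2}\left\langle L^{1-s}\right\rangle_-\left(\frac2{\pi N}\right)^{s-1}. \tag{5}
$$

We begin with case (I), where it suffices to work at one energy. Rescale $L$ to a variable $t$ that is uniform on $[\pi-\sigma,\pi+\sigma]$. Then $\sigma=\pi(1-\eta)/(1+\eta)$ and $q=\tan(\sigma/4)$. In this case $C$ denotes absolute constants.

The upper bound in Eq. (3) comes from Dolph's antenna pattern [9],

$$
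f(t)=\frac{T_{N-1}(x_0\cos(t/2))}{T_{N-1}(x_0)},\qquad x_0=\frac1{\sin(\sigma/2)},
$$

which has $N$ equally spaced frequencies. To see that its weights are nonnegative, expand $T_n(x_0x)=\sum_k(x_0-1)^kx^kT_n^{(k)}(x)/k!$. Differentiation and multiplication by $x$ both preserve nonnegativity of Chebyshev coefficients. On the window, $|f|\le1/T_{N-1}(x_0)\le2q^{N-1}$.

Our main task is to show that no irregular or clustered spectrum has a better exponential rate. Shift the frequencies so that the largest weight $p_1\ge1/N$ sits at $\omega_1=0$. List in increasing order the frequencies with $\cos\pi\omega_j\ne0$. Whenever two neighbours give opposite signs of $\cos\pi\omega$, choose a zero of $\cos\pi\omega$ between them. This gives a set $Z\subset\mathbb Z+\frac12$ of $n\le N-1$ points, and

$$
Q(z)=\prod_{\zeta\in Z}\left(1-\frac z\zeta\right)\quad\text{satisfies}\quad Q(\omega_j)\cos\pi\omega_j\ge0\ \text{ for all }j. \tag{6}
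$$

The points of $Z$ are separated even if the frequencies are not.

We claim that for any such $Z$ and any $0<\sigma<\pi$ there is an entire function $m$, real on the real axis, with $m(0)=1$ and

$$
|Q(z)\,m(z)^2|\le C\,\frac{|z|^2}{y^2}\,e^{\sigma|y|}\cot^n\frac\sigma4,\qquad z=x+iy,\quad y\neq0. \tag{7}
$$

Assume this for the moment, and apply it with $\sigma'=\sigma-4\delta$ in place of $\sigma$, where $\delta=\sigma/4N$. The derivative of $\log\cot(\sigma/4)$ is $-1/[2\sin(\sigma/2)]$, so $\cot^n(\sigma'/4)\le Cq^{1-N}$. Put

$$
h(z)=Q(z)\,m(z)^2\left(\frac{\sin\delta z}{\delta z}\right)^4 .
$$

This function has exponential type at most $\sigma$. Near the real axis this follows by averaging $\log|h|$ over unit circles, since $\log|y|$ is integrable. Equation (7) also gives $\int|h(x+i)|^2dx\le C\delta^{-5}q^{2-2N}$. By the Paley–Wiener theorem,

$$
h(z)=\int_{-\sigma}^\sigma g(t)e^{izt}dt,\qquad \|g\|^2\le C\delta^{-5}q^{2-2N},
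$$

where $\|\cdot\|$ is the $L^2$ norm. Equation (6) and the positivity of the weights now give

$$
\frac1N\le\sum_jp_j\,h(\omega_j)\cos\pi\omega_j=\mathrm{Re}\int_{-\sigma}^\sigma f(\pi+t)g(t)\,dt\le\|g\|\sqrt{2\sigma\bar P}.
$$

Hence $\bar P\ge C^{-1}\sigma^4N^{-7}q^{2N-2}$. Since $\sigma\ge\pi q$, this is the lower bound in Eq. (3).

It remains to construct $m$. For $n=0$ take $m=1$. Otherwise we first find a continuous density of zeros, and then round it to actual zeros. Let $S$ be the union of the unit intervals centred on the points of $Z$, and set

$$
\Phi(z)=\exp\int_S\frac{dt}{t-z}=\prod_{\zeta\in Z}\frac{z-\zeta-\frac12}{z-\zeta+\frac12},\qquad \xi=\frac{1+\Phi}{1-\Phi}.
$$

For $y>0$ the integral has imaginary part in $(0,\pi)$. Thus $\xi$ is a real rational function that maps the upper half plane into itself. It therefore has the form $2z/n+b-\sum_kb_k/(z-d_k)$, with $b$ and $d_k$ real and $b_k>0$. For such functions Boole's identity [10] states that

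$$
\int G(\xi(x))\,dx=\frac n2\int G(u)\,du \tag{8}
$$

for every integrable $G$. Apart from finitely many points, $|\xi(x)|<1$ exactly where $\Phi(x)<0$, that is, on $S$. The map $\xi$ thus reduces every arrangement of $Z$ to a single interval.

With $\gamma=\sigma/2$ and principal branches, define

$$
W(u)=\log\frac{\cot\gamma+R(u)}{\cot\gamma-R(u)},\qquad R(u)=i\sqrt{1-\frac1{u^2\sin^2\gamma}} .
$$

For $\mathrm{Im}\,u>0$ the radicand avoids $(-\infty,1]$, so $\mathrm{Im}\,R>0$ and $0<\mathrm{Im}\,W<\pi$. At infinity $W=i\sigma+O(u^{-2})$. On the real axis $\mathrm{Re}\,W=0$ for $|u|\sin\gamma>1$. For $u\sin\gamma=\sin\phi$ with $|\phi|<\pi/2$, we have $R=-\cot\phi$ and

$$
e^W=\frac{\sin(\phi-\gamma)}{\sin(\phi+\gamma)}.
$$

Hence $\mathrm{Im}\,W=\pi$ for $|u|<1$, and $\mathrm{Re}\,W$ is odd. An integration by parts gives

$$
\begin{aligned}
\int_0^\infty|\mathrm{Re}\,W|\,du&=\frac1{\sin\gamma}\int_0^{\pi/2}\log\left|\frac{\sin(\phi+\gamma)}{\sin(\phi-\gamma)}\right|d(\sin\phi-\sin\gamma)\\
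&=2\cos\gamma\int_0^{\pi/2}\frac{d\phi}{\sin\phi+\sin\gamma}=2\log\cot\frac\sigma4 .
\end{aligned}
$$

By Eq. (8), the positive and negative parts of $\mathrm{Re}\,W(\xi(x))$ each integrate to $n\log\cot(\sigma/4)$.

Our density is $\rho(x)=\mathrm{Im}\,W(\xi(x))/\pi$. It lies in $[0,1]$, equals one on $S$, and is $\sigma/\pi+O(x^{-2})$ at infinity. The Poisson formula gives

$$
W(\xi(z))=i\sigma+\int\frac{\rho(t)-\sigma/\pi}{t-z}\,dt.
$$

Write $\ell(t)=\log|1-z/t|$, and cut off integrals symmetrically at infinity. The potential

$$
v(z)=\int\ell\,\rho\,dt=\sigma|y|+\int\ell\,\left(\rho-\frac\sigma\pi\right)dt
$$

is continuous, with $v(0)=0$ and $v'(x)=-\mathrm{Re}\,W(\xi(x))$. So $v\le n\log\cot(\sigma/4)$ on the real axis. Off the axis, $v-\sigma|y|$ is harmonic and grows at most logarithmically. The Phragmén–Lindelöf principle therefore gives

$$
v(z)\le\sigma|y|+n\log\cot\frac\sigma4 \tag{9}
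$$

everywhere.

The part of $v$ that comes from $S$ accounts for $Q$. Indeed, let $D(z)=\log|z|-\int_{-1/2}^{1/2}\log|z-t|\,dt$. Then $D(z)\le C/(1+|z|^2)$, and $D(\zeta)\ge0$ for $\zeta\in Z$ by concavity of the logarithm. Since $Z$ lies in a unit lattice,

$$
\log|Q(z)|-\int_S\ell\,dt=\sum_{\zeta\in Z}\left[D(z-\zeta)-D(\zeta)\right]\le C. \tag{10}
$$

We round the remaining density to double zeros, by a standard device from multiplier theory [11]. The function $M(t)=\int_0^t(\rho-1_S)$ is nondecreasing and equals $\sigma t/\pi+O(1)$. For each integer $k\ne0$, let $x_k$ be the solution of $M(x_k)=2k$ nearest the origin. Then $x_k=2\pi k/\sigma+O(1)$, so the product

$$
m(z)=\prod_{k\ge1}\left(1-\frac z{x_k}\right)\left(1-\frac z{x_{-k}}\right)
$$

converges.

For $t>0$ the rounding error $e(t)=M(t)-2\lfloor M(t)/2\rfloor$ lies in $[0,2)$. Integrating by parts, the positive half axis contributes $\int_0^\infty e\,\ell'\,dt$ to $\log|m^2|-\int\ell\,dM$. If $x\le0$, then $\ell$ is decreasing there and the contribution is not positive. If $x>0$, then $\ell$ falls to $\log(|y|/|z|)$ and afterwards rises to zero, so the contribution is at most $2\log(|z|/|y|)$. The negative half axis gives the same with $x$ replaced by $-x$. Thus

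$$
\log|m(z)^2|-\int\ell\,dM\le2\log\frac{|z|}{|y|}. \tag{11}
$$

Adding Eqs. (9)–(11) proves Eq. (7), and with it Eq. (3).

We now evaluate $F_2$ and $F_3$ for $\eta=0.2$, in the original units. With $y_{ij}=0.2|\omega_i-\omega_j|$,

$$
\bar P=\sum_{i,j}p_ip_jK(y_{ij}),\qquad K(y)=\frac{\sin5y-\sin y}{4y}.
$$

The minimum of $K$ is $-0.4896$, at $y\simeq0.89$. Hence $F_2=(1+\min K)/2\simeq0.255$. For $N=3$ we use the following properties of this elementary function:

- $K>-0.49$ everywhere, $K>0$ on $[0,0.5]$, $K\le0$ on $[\pi/6,5\pi/6]$, and $K>-0.22$ for $y\ge1.32$.
- $K\le-0.30$ only within $[0.66,1.16]$, and $K\le-0.38$ only within $J=[0.71,1.09]$.
- On $J$, $|K'|<1.4$ and $K''>2.55$.

Suppose the three off-diagonal values of $K$ are at least $a$, $b$ and $d$, and that these numbers form a positive definite matrix with unit diagonal. Minimising over the weights gives

$$
\bar P\ge B(a,b,d)=\frac{1+2abd-a^2-b^2-d^2}{3-a^2-b^2-d^2+2(ab+bd+da)-2(a+b+d)}.
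$$

Equal spacing with $y=0.96$ attains $\bar P<0.087$, so we need only consider configurations with $\bar P\le0.087$.

Since $B(-0.49,-0.3,-0.3)>0.088$, two separations lie in $[0.66,1.16]$. Call them $y_{12}$ and $y_{23}$. Since $B(-0.49,-0.49,0)>0.10$, the third is their sum rather than their difference. Since $B(-0.49,-0.38,-0.22)>0.088$, both lie in $J$. The minimum is therefore attained. All its weights are positive, because $F_2>0.087$. Stationarity in the weights gives $p_2+p_1K(y_{12})+p_3K(y_{23})=\bar P$, whence $p_2<0.39$.

Write $p_1,p_3=p\pm d$ and $y_{12},y_{23}=y\pm e$, so that $p>0.305$. The excess of $\bar P$ over its value at $d=e=0$ is

$$
\begin{aligned}
&2d^2[1-K(2y)]+2p_2d\,[K(y+e)-K(y-e)]\\
&\qquad+2p_2p\,[K(y+e)+K(y-e)-2K(y)]\\
&\ge2d^2-5.6\,p_2|de|+5.1\,p_2p\,e^2 .
\end{aligned}
$$

This form is positive definite because $p_2<1.3p$. The optimal spectrum is thus equally spaced, and

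$$
F_3=\min_{y\in J}B\big(K(y),K(y),K(2y)\big)\simeq0.0859 .
$$

The minimum lies at $y\simeq0.96$, with weights close to $(0.31,0.38,0.31)$.

We turn to case (II). The argument of $f$ is now $t=LE_0/E$, with $\omega_j=m_j^2/2E_0$. We have $\bar P=\sum p_ip_jK(|\omega_i-\omega_j|)$, where the kernel is now

$$
K(\omega)=\langle\cos\omega t\rangle_-=(s-1)\left\langle(\omega L)^{1-s}\int_0^{\omega L}x^{s-2}\cos x\,dx\right\rangle_- . \tag{12}
$$

The sign of the inner integral is a classical question, and $2-s_*=0.308\ldots$ is the Littlewood–Salem–Izumi constant [12]. For $s<2$ the local minima, at $\omega L=3\pi/2+2\pi k$, increase with $k$ because $x^{s-2}$ decreases. The first minimum has the sign of $\int_0^{3\pi/2}(2x/\pi)^{s-2}\cos x\,dx$, which decreases strictly with $s$.

Hence $K\ge0$ for $s\le s_*$, and $\bar P\ge\sum p_j^2\ge1/N$. Equal weights with large splittings approach $1/N$, which proves Eq. (4). If $s>s_*$ and $\eta$ is close to one, then $K(3\pi/2)<0$. Equal weights, with one splitting $3\pi/2$ and all others large, then give $F_N<1/N$.

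Two extensions follow from the density of $t$,

$$
w(t)=(s-1)\,t^{s-2}\left\langle L^{1-s}\theta(L-t)\right\rangle_- . \tag{13}
$$

For $\eta=0$ and $s\le3$ it is convex and decreasing. Pólya's criterion then gives $K\ge0$, so Eq. (4) still holds. For any $\eta$ and $s\le2$ it is decreasing, and hence a mixture of uniform densities on intervals $[0,T]$. The classical estimate [13]

$$
\frac1T\int_0^T|f|^2dt\ge\frac1T\int_0^T\left(1-\frac tT\right)|f|^2dt\ge\frac12\sum_jp_j^2
$$

then gives $1/(2N)\le F_N\le1/N$.

In case (III), put $\beta=s-2$ and $w_0=(s-1)\langle L^{1-s}\rangle_-$. By Eq. (13), $w\le w_0t^\beta$, with equality for $t<\eta$. Also $w$ vanishes for $t>1$, and $w/t^\beta$ is bounded away from zero on $(0,\tau)$ for each $\tau<1$. For a real function $g(\omega)$ define

$$
\mathcal E(g)=\int_0^\infty t^\beta|\hat g(t)|^2dt,\qquad \hat g(t)=\int g(\omega)e^{i\omega t}d\omega .
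$$

This is a constant multiple of $\iint|g(\omega)-g(\omega')|^2|\omega-\omega'|^{-1-\beta}$, or of $\int g'^2$ if $\beta=2$.

We need two known facts. First, $\mathcal E$ does not increase under symmetric decreasing rearrangement [14]. Second, the function $g_r=(r^2-\omega^2)_+^{\beta/2}$ satisfies $(-d^2/d\omega^2)^{\beta/2}g_r=\Gamma(1+\beta)$ on $(-r,r)$ [15]. Let $g\ge0$ vanish outside a set of measure $2r$. Rearranging $g$ and applying the Cauchy–Schwarz inequality against $g_r$ gives

$$
\mathcal E(g)\ge\frac{C_\beta}{r^{1+\beta}}\left(\int g\right)^2,\qquad C_\beta=2^\beta\,\Gamma\!\left(\frac{\beta+1}2\right)\Gamma\!\left(\frac{\beta+3}2\right), \tag{14}
$$

with equality for $g_r$. Equation (5) is the statement that $F_N\sim w_0C_\beta(\pi N)^{-1-\beta}$.

For the upper bound, fix $\tau>1$ and a smooth probability density $g$ supported in $(-1,1)$. Take $r=\pi N/\tau$, $\omega_j=2\pi j/\tau$ for integer $j$, and $p_j\propto g(\omega_j/r)$. At most $N$ weights are nonzero. Poisson summation gives $f(t)=\hat g(rt)$ on $[0,1]$, with an error smaller than any power of $1/N$. Hence

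$$
\bar P\le(1+o(1))\,w_0\,r^{-1-\beta}\mathcal E(g).
$$

Letting $\tau\to1$ and $g$ tend to a multiple of $g_1$ gives the required constant.

For the lower bound we may therefore assume $\bar P=O(N^{-1-\beta})$. We show that a smoothed version of the spectrum is concentrated on a set of measure at most about $2\pi N$. Fix $\eta<\tau<1$, and let constants depend on $s$, $\eta$ and $\tau$. Introduce the Fejér kernel and two smoothed spectra,

$$
k_\tau(\omega)=\frac\tau{2\pi}\left(\frac{\sin(\tau\omega/2)}{\tau\omega/2}\right)^2,\quad u=\sum_jp_jk_\tau(\omega-\omega_j),\quad \psi=\sum_jp_jk_\eta(\omega-\omega_j).
$$

Since $\hat k_\tau=(1-|t|/\tau)_+$ and $u(\omega_j)\ge\tau p_j/2\pi$, we have

$$
w_0\,\mathcal E(\psi)\le\bar P,\qquad \sum_{p_j>0}\frac{p_j}{u(\omega_j)}\le\frac{2\pi N}\tau. \tag{15}
$$

Splitting the Plancherel integral at $|t|=1/N$ shows that $\|u\|^2$ and $\|\psi\|^2$ are $O(1/N)$.

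Let $d_a(\omega)=\psi(\omega+a)-u(\omega)$. Its transform vanishes for $|t|>\tau$ and is bounded by $C|f(t)|\min\{1,(1+|a|)|t|\}$. As $\beta\le2$, this gives $\|d_a\|^2\le C(1+|a|)^\beta\bar P$. Thus $\sqrt N\|d_a\|$ is uniformly bounded and tends to zero for each $a$.

The total weight in a unit interval $I$ is at most $C\min_Iu$. Over a partition of the line into such intervals,

$$
\sum_I\max_I|d_a|^2\le\|d_a\|^2+2\|d_a\|\|d_a'\|\le3\|d_a\|^2.
$$

Hence $\sum_jp_j|d_a(\omega_j)|\le C\|u\|\|d_a\|$.

Fix $\epsilon>0$. The function $G(x)=1/(x+\epsilon/N)$ has Lipschitz constant $(N/\epsilon)^2$ on $x\ge0$. By Eq. (15) and dominated convergence,

$$
\begin{aligned}
\int\psi\,G(\psi)\,d\omega&=\sum_jp_j\int k_\eta(a)\,G(\psi(\omega_j+a))\,da\\
&\le\frac{2\pi N}\tau+\frac{CN^2}{\epsilon^2}\|u\|\int k_\eta(a)\|d_a\|\,da=\frac{2\pi N}\tau+o(N).
\end{aligned} \tag{16}
$$

Finally put $g=(\psi-\sqrt\epsilon/N)_+$, so that $\mathcal E(g)\le\mathcal E(\psi)$. Where $g>0$ we have $\psi G(\psi)\ge1/(1+\sqrt\epsilon)$. Everywhere we have $\psi-g\le(\sqrt\epsilon+\epsilon)\psi G(\psi)/N$. By Eq. (16), $g$ vanishes outside a set of measure $(1+\sqrt\epsilon)2\pi N/\tau+o(N)$, and $\int g\ge1-O(\sqrt\epsilon)$. Insert this in Eq. (14), use Eq. (15), and let $N\to\infty$, $\epsilon\to0$ and $\tau\to1$ in that order. This proves Eq. (5).

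Several features of these results deserve comment.

The momentum cut decides whether the plateau is a true bound. Three eigenstates cannot give $Y_\mu<1/3$ in case (II), yet they can reach $0.086$ in a narrow bin. An upper cut always restores the exponential law. Suppose $\eta>0$ and the spectrum is continuous and positive on $E_1\le E\le E_2$, and zero elsewhere. Apply Eq. (3) to the range of $L/E$ and to its closed interior subintervals. This gives $F_N^{1/N}\to q^2$ for vacuum oscillations, with $\eta$ replaced by $\eta E_1/E_2$.

The scenarios that Ref. [3] found hardest to separate with sub-GeV events were maximal $\nu_\mu$–$\nu_e$ mixing driven by masses (B) and by Lorentz violation (D). In vacuum with constant $\lambda$, both give

$$
Y_\mu=\frac{1+\lambda}2+\frac{1-\lambda}2K.
$$

For the spectra of case (II), scenario B never falls below its plateau. In scenario D the phase variable $t\propto LE$ is bounded away from zero when $\eta>0$. Then $\int_0^\infty Ke^{-\epsilon\omega}d\omega=\langle\epsilon/(\epsilon^2+t^2)\rangle_-$ tends to zero with $\epsilon$, so $K$ is negative somewhere. Scenario D must therefore fall below the plateau for some values of its parameter.

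In the ideal geometry $Y_e\ge\langle P_{ee}\rangle_-$, with the average taken over the electron sample. All three results therefore hold for $Y_e$, with $N$ counting the eigenstates that overlap $\nu_e$.

The lower bounds also extend to less ideal samples, because Eq. (1) makes no assumption about geometry. If a fraction $\varphi$ of the upward sample has one of the distributions treated above, then $Y_\mu\ge\varphi F_N$, whatever the remaining events do. This allows for flux anisotropy and angular smearing. It allows for an arbitrary core too, if one keeps only the chords through a uniform mantle. Moreover, the proof of the lower bound in Eq. (4) works for any distribution of baselines. By superposition it covers any spectrum for which $E^{s_*}dN/dE$ is nondecreasing, including smooth thresholds.

Sharpness is established only for the ideal geometry, and a mantle of varying density is not covered. We have not optimised $c$ or the power $N^{-7}$, so for $N\ge4$ the lower bound in Eq. (3) fixes the rate but is not a useful numerical threshold. For $s_*<s\le2$ and $\eta>0$ we determine $F_N$ only within a factor of two.

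For comparison with experiment, the preliminary multi-GeV value quoted in Ref. [3] is $Y_\mu=0.46\pm0.07$. It is consistent with the two-state limit $1/2$ of case (II). With $\delta m^2\simeq2.5\times10^{-3}\ \mathrm{eV}^2$, maximal $\nu_\mu$–$\nu_\tau$ mixing reaches the two-state limit of case (I) near $E=18$ GeV. Under the assumptions of that case, a ratio below $0.255$ in any energy bin would require a third eigenstate in $\nu_\mu$. A ratio below $0.0859$ would require a fourth, whatever the masses and interactions.

To summarise, the up-down ratio bounds the number of eigenstates in $\nu_\mu$ without any assumption about their spectrum. Its least value is $1/N$ for a hard spectrum above a single cut, and an explicit multiple of $N^{1-s}$ asymptotically for a steep one. With unrestricted momentum cuts it is $q^{2N}$ up to a power of $N$, which is $3^{-N}$ for the usual zenith cut.
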